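\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,a4}

\newtheorem{theo}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\pf}[1]{\medskip\noindent{\bf #1}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Riccati inequalities and the topology\\ of spaces of Anosov metrics on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the space of Riemannian metrics of Anosov type on a compact surface. If the boundary is non-empty, we show that this space is contractible. For closed surfaces its path connectedness is an open question, which we answer up to stabilization: any compact family of Anosov metrics contracts to a hyperbolic metric after handles are added inside an arbitrarily small disc. No handles are needed for metrics of negative weighted curvature. The proofs use a Riccati inequality which is affine in the conformal factor. The same inequality yields an Anosov extension theorem, for families, with no convexity hypothesis on the boundary.
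\end{abstract}

\section{Introduction}

Consider\footnote{2020 {\em Mathematics Subject Classification}. Primary 37D40, 58D17, Secondary 53C22, 34C10. {\em Keywords and phrases} Anosov metrics, conjugate points, Riccati equation, conformal deformation.}
the Jacobi equation
\[ J''(t)+K(\gamma(t))\,J(t)=0 \]
along the unit speed geodesics $\gamma$ of a compact connected surface $\Sigma$, orientable or not, with a smooth metric $g$ of curvature $K$. If $\Sigma$ is closed, let $\cA(\Sigma)$ be the set of metrics whose geodesic flow is Anosov. If $\partial\Sigma\ne\emptyset$, let $\cA(\Sigma)$ be the set of metrics of {\em Anosov type}, defined by three conditions:
\begin{enumerate}
\item[(a)] the boundary is strictly convex, i.e., its geodesic curvature is positive;
\item[(b)] there are no conjugate points;
\item[(c)] the trapped set, consisting of the unit vectors whose geodesics are defined for all time, is hyperbolic or empty.
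\end{enumerate}
For a disc these are the {\em simple} metrics, and the trapped set is empty (\cite[Section 3.8]{PSU}). Spaces of metrics always carry the $C^\infty$ topology.

Metrics in $\cA(\Sigma)$ may have regions of positive curvature (\cite{Gul}). The problem is whether these regions can be removed by a deformation within $\cA(\Sigma)$. For surfaces with boundary we give a complete answer.

\begin{theo}\label{theo:main}
If $\partial\Sigma\neq\emptyset$ then $\cA(\Sigma)$ is contractible. In particular, every metric of Anosov type is joined to a metric of negative curvature by a path of metrics of Anosov type. The space of simple metrics on the disc is homeomorphic to $\ell^2$.
\end{theo}

For closed surfaces, Guillarmou, Lefeuvre and Paternain (\cite{GLP}) point out that it is not known whether $\cA(\Sigma)$ is path connected. We prove that the answer is affirmative, for all compact families, after a stabilization. A {\em compact family} is a continuous family parametrized by a compact metric space $P$.

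\begin{theo}\label{theo:stable}
Let $\Sigma$ be closed, $D\subset\Sigma$ a smooth closed disc and $(g_p)_{p\in P}$ a compact family in $\cA(\Sigma)$. Let $\Sigma_h$ be obtained from $\Sigma$ by adding $h$ handles inside $D$. For every sufficiently large $h$ there is a compact family $(\hat g_p)_{p\in P}$ in $\cA(\Sigma_h)$ which agrees with $(g_p)$ outside $D$ and is homotopic, in $\cA(\Sigma_h)$, to a constant family given by a hyperbolic metric.
\end{theo}

The number of handles depends on the family, and we do not know how to dispense with them in general. Thus the question in \cite{GLP}, in its original form, is not settled here. We can dispense with them on the set $\cW(\Sigma)$ of metrics for which there is a smooth 1-form $\alpha$ with
\begin{equation}\label{eq:weighted}
K+(\nabla_v\alpha)(v)+\alpha(v)^2<0\quad\text{for all unit vectors } v.
\end{equation}
The left hand side is one of the weighted sectional curvatures of Wylie (\cite{Wy}). The set $\cW(\Sigma)$ contains all metrics of negative curvature, and also metrics whose curvature is arbitrarily large and positive somewhere.

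\begin{theo}\label{theo:weighted}
If $\Sigma$ is closed and $\chi(\Sigma)<0$ then $\cW(\Sigma)$ is a contractible open subset of $\cA(\Sigma)$.
\end{theo}

The proof of Theorem \ref{theo:stable} requires an extension theorem, proved in Section \ref{section:extension}, which may be useful elsewhere. Call $g$ {\em uniformly disconjugate} if there is $\epsilon>0$ such that
\begin{equation}\label{eq:ud}
\int_a^b \big(f'^2-K(\gamma)f^2\big)\,dt\ \ge\ \epsilon\int_a^b f^2\,dt
\end{equation}
for all geodesic segments $\gamma:[a,b]\to\Sigma$ and all $f\in H^1_0([a,b])$. Nothing is required of the boundary, and the segments may touch it. Let $\cD(\Sigma)$ be the set of such metrics.

\begin{theo}\label{theo:ext}
Let $\partial\Sigma\ne\emptyset$ and let $\Sigma_h$ be the closed surface obtained by capping each boundary circle with a one-holed orientable surface of genus $h$. For all sufficiently large $h$, a given compact family $(g_p)$ in $\cD(\Sigma)$ extends to a compact family $(\hat g_p)$ in $\cA(\Sigma_h)$. If a specified member $g_{p_0}$ has negative curvature, then $\hat g_{p_0}$ may be taken to have negative curvature.
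\end{theo}

The converse follows from Lemma \ref{lemma:compact}. Hence a compact surface embeds isometrically in a closed Anosov surface if and only if it is uniformly disconjugate.

The proofs are organized as follows. In Section \ref{section:riccati} we show that $g\in\cD(\Sigma)$ if and only if the inequality $Xr+r^2+K<0$ has a smooth solution $r$ on the unit tangent bundle, where $X$ generates the geodesic flow. A conformal change $g\mapsto e^{2\varphi}g$ moves the geodesics, and therefore affects the Jacobi equation in a non-local way. Its effect on the inequality, for fixed $r$, is local and affine in $\varphi$. This gives the following statement.

\begin{prop}\label{prop:cone}
For every $g\in\cD(\Sigma)$ there is a constant $A$ such that $e^{2\varphi}g\in\cD(\Sigma)$ whenever $\Delta\varphi\ge A|\nabla\varphi|$.
\end{prop}

There is no restriction on the size of $\varphi$. If the boundary is non-empty, we may therefore follow a whole ray $e^{2t\varphi}g$ until the curvature becomes negative. In Section \ref{section:contract} we do this continuously in $g$. On a closed surface only constants satisfy the hypothesis of the proposition. This is why we remove a disc in Theorem \ref{theo:stable}, and why $r$ must vary along with $\varphi$ in Theorem \ref{theo:weighted}.

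\bigskip

The use of the Riccati equation to study surfaces without conjugate points goes back to Hopf and Green (\cite{Ho}, \cite{Gr}). Klingenberg and Eberlein (\cite{Kl}, \cite{Eb}) related the absence of conjugate points to the Anosov property. Metrics of Anosov type on manifolds with boundary appear in the work of Guillarmou (\cite{Gui}) on lens rigidity. Marked length spectrum rigidity of closed Anosov surfaces is proved in \cite{GLP}, and marked boundary rigidity of surfaces of Anosov type in \cite{EL}.

Less is known about the topology of these spaces. Negatively curved metrics on a closed surface form a contractible space (Fact \ref{fact:neg} below), while in high dimensions they form a disconnected one (\cite{FO}). The closest work to ours is that of Guglielmo and Ruggiero (\cite{GR}). They construct a class of closed Anosov surfaces without focal points, with some regions of positive curvature, and join them to negative curvature by conformal deformations. Theorems \ref{theo:main} and \ref{theo:stable} apply to all metrics in $\cA(\Sigma)$; we have not compared their class with $\cW(\Sigma)$. For the disc, connectedness can also be approached by shrinking the surface along the convex foliation given by curve shortening (\cite{BGL}). This is impossible when there is a closed geodesic, and we know of no earlier connectedness theorem for metrics of Anosov type on any other surface with boundary. Closed Anosov extensions were first constructed by Chen, Erchenko and Gogolev (\cite{CEG}), in any dimension, for a single metric with strictly convex spherical boundary. In dimension two, Theorem \ref{theo:ext} removes the convexity and allows parameters.

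\section{Riccati inequalities}\label{section:riccati}

In this section $\Sigma$ may or may not have boundary. We write $\Delta=\dive\nabla$ and denote by $S\Sigma$ the unit tangent bundle. Given a local orientation, $v^\perp$ is the rotation of $v$ by $\pi/2$ and $V$ is the vector field on $S\Sigma$ which generates the rotations of the fibers.

A {\em test function} is a smooth function $r$ on the set of non-zero tangent vectors such that $r(\lambda v)=\lambda r(v)$ for $\lambda>0$. This notion does not depend on the metric, and any smooth function on $S\Sigma$ extends uniquely to a test function. For $v\in S\Sigma$ set
\[ R_g(r)=Xr+r^2+K,\qquad b_g(r)=(Vr)\,v^\perp-r\,v. \]
The tangent vector $b_g(r)$ does not depend on the local orientation. We call $r$ a {\em supersolution} for $g$ if $R_g(r)<0$ on $S\Sigma$. The zero function is a supersolution exactly when $K<0$.

We need two known results.

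\begin{fact}\label{fact:kl} {\rm\cite{Kl}}
An Anosov metric on a closed surface has no conjugate points.
\end{fact}

Recall that the kernel of the contact form of $S\Sigma$ is a plane bundle, on which the linearized geodesic flow is the Jacobi equation for the pair $(J,J')$.

\begin{fact}\label{fact:cone} {\rm\cite{Le}, \cite{Wo}}
Suppose that, over a compact invariant subset of $S\Sigma$, this plane bundle carries a continuous non-degenerate indefinite quadratic form whose derivative along the linearized flow is continuous and positive definite. Then the subset is hyperbolic.
\end{fact}

\begin{lemma}\label{lemma:compact}
Let $g\in\cA(\Sigma)$ and let $C$ be a compact subset of the interior of $\Sigma$. There is $\epsilon>0$ such that \eqref{eq:ud} holds for all geodesic segments in $C$. If the trapped set is empty, this is also true for $C=\Sigma$.
\end{lemma}

\pf{Proof:}
Otherwise there are segments $\gamma_n:[a_n,b_n]\to C$ for which the first Dirichlet eigenvalue $\lambda_n$ of $-d^2/dt^2-K(\gamma_n)$ is less than $1/n$. There are no conjugate points, so $\lambda_n>0$. Let $f_n\ge0$ be the first eigenfunction with maximum $1$, and translate time so that $f_n(0)=1$ and $f_n'(0)=0$.

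Along a subsequence, $\gamma_n'(0)$ converges, $a_n\to a\in[-\infty,0]$ and $b_n\to b\in[0,\infty]$. By continuous dependence on initial data we obtain a geodesic $\gamma$ in $C$ and a Jacobi field $J$ along it, defined on the closure of $(a,b)$ in $\RR$. They satisfy $J(0)=1$ and $0\le J\le1$, and $J$ vanishes at each finite endpoint. In particular $a<0<b$, and $J>0$ on $(a,b)$ since the zeros of $J$ are simple.

If $a$ and $b$ are finite, they are conjugate, a contradiction. If the trapped set is empty this is the only case, since the limit set of a half-infinite orbit is trapped.

If $a$ and $b$ are infinite, then $J$ and $J''=-KJ$ are bounded on $\RR$, and so is $J'$. This is a non-zero bounded orbit of the linearized flow transversal to $X$, contradicting hyperbolicity.

Suppose finally that $a$ is finite and $b=\infty$; the remaining case is symmetric. Since $\gamma(a)$ is an interior point, $\gamma$ extends to $[a-\delta,\infty)$ for some $\delta>0$. The Jacobi field $Y$ with $Y(a-\delta)=0$ and $Y'(a-\delta)=1$ is positive for $t>a-\delta$. The Wronskian $J'Y-JY'$ equals the constant $c=J'(a)Y(a)>0$. Hence $(Y/J)'=-c/J^2\le-c$ on $(a,\infty)$, and $Y$ eventually becomes negative, a contradiction.
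\qed

\begin{lemma}\label{lemma:super}
A metric is uniformly disconjugate if and only if it has a supersolution.
\end{lemma}

\pf{Proof:}
Along a geodesic segment, integration by parts gives
\[ \int \big(f'^2-Kf^2\big)=\int \big((f'-rf)^2-R_g(r)f^2\big) \]
for $f\in H^1_0$, where $r$ and $R_g(r)$ are evaluated at $\gamma'(t)$. By compactness of $S\Sigma$, a supersolution therefore implies \eqref{eq:ud}.

Conversely, assume \eqref{eq:ud}. Extend $g$ to a closed surface $N\supseteq\Sigma$. We first find a smooth function $q$ on $N$, equal to $K$ on $\Sigma$, such that
\begin{equation}\label{eq:q}
\int \big(f'^2-q(\gamma)f^2\big)\ge\frac\epsilon2\int f^2
\end{equation}
for all geodesics $\gamma:\RR\to N$ and all $f\in H^1(\RR)$ with compact support.

Take a smooth $\chi$ supported in $[0,2]$ with $\sum_{j\in\ZZ}\chi(t-j)^2=1$, and set $\chi_j(t)=\chi(t/L-j)$. Fix $L$ so large that $\sum_j\chi_j'^2\le\epsilon/4$. Since
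\[ \sum_j\big((\chi_jf)'\big)^2=f'^2+f^2\sum_j\chi_j'^2, \]
it suffices to prove \eqref{eq:q} with $3\epsilon/4$ in place of $\epsilon/2$ for $f\in H^1_0([0,2L])$.

Let $\beta\ge0$ be a smooth function on $N$ whose zero set is $\Sigma$. We claim that $q=K-n\beta$ works for some $n$. If not, there are geodesics $\gamma_n$ and functions $f_n\in H^1_0([0,2L])$ with $\int f_n^2=1$ and
\[ \int \big(f_n'^2-K(\gamma_n)f_n^2+n\beta(\gamma_n)f_n^2\big)<3\epsilon/4. \]
Along a subsequence, $\gamma_n$ converges to a geodesic $\gamma$, and $f_n$ converges to some $f$ uniformly and weakly in $H^1$. Then
\[ \int f^2=1,\qquad \int\beta(\gamma)f^2=0,\qquad \int\big(f'^2-K(\gamma)f^2\big)\le3\epsilon/4. \]
The second relation shows that $\gamma$ maps the closure of each component of $\{f\ne0\}$ into $\Sigma$. Adding the inequalities \eqref{eq:ud} over these components contradicts the third relation. This proves the claim.

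Now let $q_1=q+\epsilon/4$. By \eqref{eq:q}, no non-trivial solution of $y''+q_1(\gamma)y=0$ vanishes twice. For $v\in SN$ and $s>0$, let $\gamma_v$ be the geodesic with $\gamma_v'(0)=v$, and let $y$ be the solution along it with $y(-s)=0$ and $y'(-s)=1$. The function $w=y'/y$ solves $w'+w^2+q_1=0$ on all of $(-s,\infty)$. Set $u_s(v)=w(0)$, a smooth function of $(s,v)$.

Take $k>0$ with $k^2\ge\max|q_1|$. Then $w'\le k^2-w^2$, so $w$ would blow up in finite time if it ever fell below $-k$. Thus $u_s\ge-k$. Differentiating $u_{s+t}(\gamma_v'(t))=w(t)$ at $t=0$ gives
\[ Xu_s+u_s^2+q_1=-\partial_su_s. \]
Set $r=\frac1T\int_1^{1+T}u_s\,ds$. By the Cauchy--Schwarz inequality,
\[ Xr+r^2+q_1\le\frac{u_1-u_{1+T}}{T}\le\frac{\max u_1+k}{T}. \]
For large $T$ the right hand side is less than $\epsilon/4$, so $Xr+r^2+q<0$. The restriction of $r$ to $S\Sigma$ is a supersolution.
\qed

When $\partial\Sigma\ne\emptyset$, let $\cA^\circ(\Sigma)$ be the set of metrics in $\cD(\Sigma)$ with strictly convex boundary.

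\begin{coro}\label{coro:open}
The set $\cD(\Sigma)$ is open. If $\Sigma$ is closed then $\cA(\Sigma)=\cD(\Sigma)$. If $\partial\Sigma\ne\emptyset$ then $\cA^\circ(\Sigma)\subseteq\cA(\Sigma)$, with equality for the disc.
\end{coro}

\pf{Proof:}
A supersolution for $g$ is a supersolution for all nearby metrics, which gives openness. Inequality \eqref{eq:ud} rules out conjugate points. If $r$ is a supersolution and $J$ is a Jacobi field, then
\[ \frac{d}{dt}\big(J\,(J'-rJ)\big)=(J'-rJ)^2-R_g(r)J^2, \]
which is positive definite in $(J,J')$. By Fact \ref{fact:cone}, every compact invariant set is hyperbolic. The reverse inclusions, for closed surfaces and for the disc, follow from Lemma \ref{lemma:compact}.
\qed

We now compute the effect of a conformal change. The computation is of the kind familiar from the study of thermostats, i.e., flows generated by $X+\lambda V$ (\cite{DP}).

\begin{lemma}\label{lemma:conf}
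Let $\tilde g=e^{2\varphi}g$ and let $r$ be a test function. Then
\begin{equation}\label{eq:conf}
e^{2\varphi}R_{\tilde g}(r)=R_g(r)-\Delta\varphi+d\varphi\big(b_g(r)\big).
\end{equation}
Here the right hand side is computed with $g$ at a $g$-unit vector $v$, and $R_{\tilde g}(r)$ is evaluated at $e^{-\varphi}v$.
\end{lemma}

\pf{Proof:}
Recall that $\tilde K=e^{-2\varphi}(K-\Delta\varphi)$. Also, a curve with $g$-geodesic curvature $\kappa$ with respect to a unit normal $n$ has $\tilde g$-geodesic curvature $e^{-\varphi}(\kappa-d\varphi(n))$. Hence a $\tilde g$-geodesic with $g$-unit tangent $v$ has $g$-geodesic curvature $d\varphi(v^\perp)$.

Identify the two unit tangent bundles by $v\mapsto e^{-\varphi}v$. The generator of the $\tilde g$-geodesic flow becomes $\tilde X=e^{-\varphi}\big(X+d\varphi(v^\perp)V\big)$ and, by homogeneity, the restriction of $r$ becomes $e^{-\varphi}r$. Therefore
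\[ e^{2\varphi}\tilde X(e^{-\varphi}r)=Xr-r\,d\varphi(v)+d\varphi(v^\perp)\,Vr=Xr+d\varphi\big(b_g(r)\big). \]
Adding $r^2+K-\Delta\varphi$ gives \eqref{eq:conf}.
\qed

\pf{Proof of Proposition \ref{prop:cone}:}
Let $r$ be a supersolution for $g$ and take any $A\ge\max|b_g(r)|$. If $\Delta\varphi\ge A|\nabla\varphi|$ then \eqref{eq:conf} gives $e^{2\varphi}R_{\tilde g}(r)\le R_g(r)<0$. Now apply Lemma \ref{lemma:super}.
\qed

\section{Closed extensions}\label{section:extension}

To prove Theorem \ref{theo:ext} we first extend the metrics to a collar without regard to their curvature. A conformal factor then restores the Riccati inequality and turns the ends of the collar into flat cones of large angle. These cones fit flat surfaces of large genus.

\pf{Proof of Theorem \ref{theo:ext}:}
Identify each boundary circle with $\RR/2\pi\ZZ$ and let
\[ \Sigma^+=\Sigma\cup\big(\partial\Sigma\times[0,\infty)\big), \]
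with coordinates $(\theta,t)$ on the added collar.

\pf{Step 1}
Extend the tensors $g_p$ to $\Sigma^+$ by a continuous linear extension operator (\cite{Se}). By compactness of $P$, the extensions are positive definite on a common neighborhood of $\Sigma$. Interpolating with a fixed cutoff function, we obtain a continuous family of metrics on $\Sigma^+$, still called $g_p$, which are equal to $dt^2+d\theta^2$ for $t\ge1/2$.

By Lemma \ref{lemma:super} and compactness, $P$ is a finite union of compact sets $P_j$ with the following property: a single test function $r_j$ is a supersolution on $\Sigma$ for all $g_p$, $p\in P_j$. If $p_0$ is specified, include the pair $P_0=\{p_0\}$, $r_0=0$ in the list. Extend each $r_j$ to a test function on $\Sigma^+$ which vanishes for $t\ge1/2$, with $r_0$ still zero.

There are positive constants $\tau<1$, $B$, $c$ and $C$ such that, for all $j$ and all $p\in P_j$:
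\begin{enumerate}
\item[(i)] $R_{g_p}(r_j)<0$ over $\Sigma\cup\{0\le t\le\tau\}$;
\item[(ii)] $R_{g_p}(r_j)\le B$ over $\{0\le t\le1\}$;
\item[(iii)] $|\nabla t|^2\ge c$ and $|\Delta t|+|dt(b_{g_p}(r_j))|\le C$ over $\{0\le t\le1\}$, with respect to $g_p$.
\end{enumerate}

\pf{Step 2}
Let $\chi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and equal to $1$ on $[\tau,1]$. Define $F$ on $[0,1]$ by
\[ cF''-CF'=(B+1)\chi,\qquad F(0)=F'(0)=0. \]
Then $F$ vanishes near $0$, both $F'$ and $F''$ are non-negative, and $F''(1)>0$. Let $h\ge2$ be any integer such that $m=2h-1>F'(1)$. Extend $F$ smoothly to $[0,\infty)$ so that $F''>0$ on $[1,2)$ and $F'=m$ on $[2,\infty)$.

Set $\varphi=0$ on $\Sigma$ and $\varphi=F(t)$ on the collar, and let $\tilde g_p=e^{2\varphi}g_p$. For $p\in P_j$ and $0\le t\le1$, item (iii) gives
\[ -\Delta\varphi+d\varphi\big(b_{g_p}(r_j)\big)\le-cF''+CF'=-(B+1)\chi. \]
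By (i), (ii) and \eqref{eq:conf}, we have $R_{\tilde g_p}(r_j)<0$ over $\Sigma\cup\{0\le t\le1\}$.

For $t\ge1$ the function $r_j$ vanishes and $\tilde g_p=e^{2F}(dt^2+d\theta^2)$ does not depend on $p$. Its curvature $-e^{-2F}F''$ is negative for $1\le t<2$. For $t\ge2$, the substitution $s=e^{F}/m$ turns the metric into $ds^2+m^2s^2d\theta^2$. This is the part $s\ge s_0=e^{F(2)}/m$ of a flat cone of total angle $2\pi m$.

\pf{Step 3}
Identify opposite sides of a regular Euclidean $4h$-gon by translations. The result is a closed orientable surface of genus $h$. It is flat except at one cone point, whose angle is $(4h-2)\pi=2\pi m$. Take the polygon so large that the ball of radius $2s_0$ about this point is an embedded cone, and remove the open ball of radius $s_0$.

Replace each end $\{t\ge2\}$ of $\Sigma^+$ by a copy of this flat surface with boundary. The two pieces are isometric near the gluing circle. We thus obtain a continuous family of smooth metrics $\tilde g_p$ on the closed surface $\Sigma_h$. Extend each $r_j$ by zero.

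Let $W$ be the union of the flat caps and let $W'=W\cup\{1\le t\le2\}$. On $W'$ the metric does not depend on $p$, and its curvature $\tilde K$ is zero on $W$ and negative on $W'\setminus W$. Solve $\Delta\psi=1$ on $W'$ with Dirichlet conditions and cut the solution off near $t=1$. This gives a smooth function $\psi$ on $\Sigma_h$, supported in the interior of $W'$, with $\Delta\psi=1$ near $W$. For small $\eta>0$ we have $\tilde K-\eta\Delta\psi<0$ on all of $W'$.

Set $\hat g_p=e^{2\eta\psi}\tilde g_p$. This metric equals $g_p$ on $\Sigma$. For $p\in P_j$, the function $r_j$ is a supersolution for $\hat g_p$: outside $W'$ by Step 2, and on $W'$ because there $r_j=0$ and the curvature is negative. By Lemma \ref{lemma:super} and Corollary \ref{coro:open}, $\hat g_p\in\cA(\Sigma_h)$. Finally, $r_0=0$ is a supersolution for $\hat g_{p_0}$, which therefore has negative curvature.
\qed

\section{Contracting the space of metrics}\label{section:contract}

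We use two more known results.

\begin{fact}\label{fact:hilbert} {\rm\cite{BP}, \cite{HS}}
A contractible open subset of a separable infinite dimensional Fr\'echet space is homeomorphic to $\ell^2$.
\end{fact}

\begin{fact}\label{fact:neg}
On a closed surface of negative Euler characteristic, the space of metrics of negative curvature is contractible and contains the hyperbolic metrics.
\end{fact}

Fact \ref{fact:neg} is a standard consequence of uniformization. For each metric $g$ there is a unique $u$, depending continuously on $g$, such that $e^{2u}g$ is hyperbolic. If $g$ has negative curvature then so does $e^{2tu}g$ for $0\le t\le1$, because $K-t\Delta u$ is affine in $t$. The identity is thus homotopic to a map which factors through the convex set of all metrics.

\begin{prop}\label{prop:contract}
Let $\partial\Sigma\ne\emptyset$. There is a homotopy $G_t:\cD(\Sigma)\to\cD(\Sigma)$, $0\le t\le1$, such that $G_0$ is the identity, $G_1$ is constant with value a metric of negative curvature, and $G_t(\cA^\circ(\Sigma))\subseteq\cA^\circ(\Sigma)$ for all $t$.
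\end{prop}

\pf{Proof:} The construction has three steps.

\pf{Step 1}
Let $g$ be an arbitrary metric on $\Sigma$ and let $\Lambda>0$. Solve
\[ \Delta\rho=1,\qquad\rho|_{\partial\Sigma}=0. \]
By Hopf's boundary point lemma, the outer normal derivative $\partial_\nu\rho$ is positive. Set $\varphi=e^{\Lambda\rho}-1$. Then $\partial_\nu\varphi>0$ and
\[ \Delta\varphi=\Lambda e^{\Lambda\rho}\big(1+\Lambda|\nabla\rho|^2\big)>0,\qquad |\nabla\varphi|=\Lambda e^{\Lambda\rho}|\nabla\rho|. \]
Since $1+\Lambda x^2\ge2\sqrt\Lambda\,x$, we have
\begin{equation}\label{eq:barrier}
\Delta\varphi\ge2\sqrt\Lambda\,|\nabla\varphi|.
\end{equation}

Let $\kappa$ be the geodesic curvature of $\partial\Sigma$. For $s\ge0$, the metric $e^{2s\varphi}g$ has curvature $e^{-2s\varphi}(K-s\Delta\varphi)$, and its boundary has geodesic curvature $\kappa+s\,\partial_\nu\varphi$. Define
\[ T=1+\frac{\max|K|}{\min\Delta\varphi}+\frac{\max|\kappa|}{\min\partial_\nu\varphi},\qquad \Phi(g,\Lambda)=e^{2T\varphi}g. \]
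The metric $\Phi(g,\Lambda)$ has negative curvature and strictly convex boundary, so it belongs to $\cA^\circ(\Sigma)$. By elliptic regularity, $\varphi$, $T$ and $\Phi$ depend continuously on $(g,\Lambda)$.

\pf{Step 2}
By Lemma \ref{lemma:super}, the metrizable space $\cD(\Sigma)$ has a locally finite open cover $(U_i)$ with test functions $r_i$ and constants $\Lambda_i>0$ such that
\[ R_g(r_i)<0\quad\text{and}\quad\max|b_g(r_i)|\le2\sqrt{\Lambda_i}\qquad\text{for all } g\in U_i. \]
Take a subordinate partition of unity $(\mu_i)$ and set $\Lambda(g)=\sum_i\mu_i(g)\Lambda_i$. For each $g$ there is an index $i$ with $g\in U_i$ and $\Lambda_i\le\Lambda(g)$. Hence Proposition \ref{prop:cone} holds for $g$ with $A=2\sqrt{\Lambda(g)}$.

\pf{Step 3}
For $g\in\cD(\Sigma)$, let $\varphi$ and $T$ be those associated with $(g,\Lambda(g))$. Fix a metric $g_\ast$ on $\Sigma$ and define
\[ G_t(g)=\begin{cases}
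e^{4tT\varphi}g, & 0\le t\le1/2,\\[2pt]
\Phi\big((2-2t)g+(2t-1)g_\ast,\ (2-2t)\Lambda(g)+(2t-1)\big), & 1/2\le t\le1.
\end{cases} \]
The two formulas agree at $t=1/2$. Inequality \eqref{eq:barrier} is preserved when $\varphi$ is multiplied by a non-negative constant, so by Step 2 the first half of the path lies in $\cD(\Sigma)$. It preserves strict convexity of the boundary, since $\partial_\nu\varphi>0$. The second half lies in $\cA^\circ(\Sigma)$ by Step 1, and it ends at $\Phi(g_\ast,1)$.
\qed

Notice that the first half of this homotopy, which already reaches negative curvature, changes neither the conformal class nor the metric induced on the boundary.

\pf{Proof of Theorem \ref{theo:main}:}
By Proposition \ref{prop:contract} and Corollary \ref{coro:open}, it suffices to deform $\cA(\Sigma)$, within itself, into $\cA^\circ(\Sigma)$. Choose a vector field on $\Sigma$ which points strictly inward along the boundary, and let $\iota_s:\Sigma\to\Sigma$, $s\ge0$, be its flow. For $s>0$ the map $\iota_s$ is an embedding whose image lies in the interior. By Lemma \ref{lemma:compact}, $\iota_s^\ast g\in\cD(\Sigma)$ for all $g\in\cA(\Sigma)$ and $s>0$.

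The boundary is strictly convex for $\iota_s^\ast g$ when $s$ is small, locally uniformly in $g$. A partition of unity then gives a continuous function $\sigma:\cA(\Sigma)\to(0,\infty)$ such that
\[ \iota_s^\ast g\in\cA^\circ(\Sigma)\quad\text{for } 0<s\le\sigma(g). \]
The required deformation is $(t,g)\mapsto\iota_{t\sigma(g)}^\ast g$, $0\le t\le1$. Thus $\cA(\Sigma)$ is contractible.

The set $\cA^\circ(\Sigma)$ is contractible and open in the Fr\'echet space of smooth symmetric 2-tensors. By Fact \ref{fact:hilbert} it is homeomorphic to $\ell^2$, and for the disc it equals $\cA(\Sigma)$.
\qed

\pf{Proof of Theorem \ref{theo:stable}:}
Let $\Sigma'$ be the complement of the interior of $D$. By Corollary \ref{coro:open}, the restrictions $g_p|_{\Sigma'}$ form a compact family in $\cD(\Sigma')$. Apply the homotopy of Proposition \ref{prop:contract} for $\Sigma'$. The metrics $G_t(g_p|_{\Sigma'})$ form a compact family parametrized by the cone over $P$, and the metric at the vertex has negative curvature.

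For all large $h$, Theorem \ref{theo:ext} extends this family to a family in $\cA(\Sigma_h)$, parametrized by the same cone, with negative curvature at the vertex. Let $(\hat g_p)$ be its restriction to the base of the cone. Then $\hat g_p=g_p$ on $\Sigma'$, and $(\hat g_p)$ is homotopic in $\cA(\Sigma_h)$ to a constant family of negative curvature. By Fact \ref{fact:neg}, this constant may be moved to a hyperbolic metric.
\qed

On a closed surface, without handles, the role of \eqref{eq:barrier} is played by an eigenvalue problem.

\begin{lemma}\label{lemma:eigen}
Let $\Sigma$ be closed, $r$ a supersolution for $g$ and $B$ a smooth function on $\Sigma$ with $|b_g(r)|^2\le B$ on $S\Sigma$. Suppose that the first eigenvalue $\lambda$ of $-\Delta-K-B/4$ is positive, and let $f>0$ be a corresponding eigenfunction. Then $(1-t)r$ is a supersolution for $g_t=f^{-2t}g$ for all $t\in[0,1]$. In particular all the metrics $g_t$ are Anosov and $g_1$ has negative curvature.
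\end{lemma}

\pf{Proof:}
Let $\psi=-\log f$, so that $g_t=e^{2t\psi}g$. Since $\Delta f/f=-\Delta\psi+|\nabla\psi|^2$, the eigenvalue equation reads
\[ K-\Delta\psi+|\nabla\psi|^2+B/4=-\lambda. \]
We also have
\[ R_g\big((1-t)r\big)=(1-t)R_g(r)+tK-t(1-t)r^2,\qquad b_g\big((1-t)r\big)=(1-t)b_g(r). \]
Use \eqref{eq:conf} with $\varphi=t\psi$, together with $|d\psi(b_g(r))|\le|\nabla\psi|^2+B/4$. This gives
\begin{align*}
e^{2t\psi}R_{g_t}\big((1-t)r\big)&\le(1-t)R_g(r)+t\big(K-\Delta\psi+|\nabla\psi|^2+B/4\big)\\
&=(1-t)R_g(r)-t\lambda<0,
\end{align*}
as required.
\qed

\pf{Proof of Theorem \ref{theo:weighted}:}
A 1-form $\alpha$ is a test function, with $X\alpha=(\nabla_v\alpha)(v)$ and $|b_g(\alpha)|=|\alpha|$. Inequality \eqref{eq:weighted} says that $\alpha$ is a supersolution. Hence $\cW(\Sigma)$ is an open subset of $\cA(\Sigma)$. The inequality is convex in $\alpha$, so a partition of unity lets us choose $\alpha$ as a continuous function of $g\in\cW(\Sigma)$.

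Averaging \eqref{eq:weighted} over the unit circle of each tangent plane gives
\[ K+\tfrac12\dive\alpha+\tfrac12|\alpha|^2<0. \]
Therefore, for every smooth function $f\not\equiv0$,
\[ \int_\Sigma\Big(K+\frac{|\alpha|^2}4\Big)f^2<\int_\Sigma\Big(f\langle\alpha,df\rangle-\frac{|\alpha|^2}{4}f^2\Big)\le\int_\Sigma|df|^2. \]
Thus Lemma \ref{lemma:eigen} applies with $B=|\alpha|^2$. The first eigenvalue is simple, so the positive eigenfunction of unit $L^2$ norm depends continuously on $g$. The supersolutions $(1-t)\alpha$ are again 1-forms. Hence $g\mapsto g_t$ deforms $\cW(\Sigma)$, within itself, into the space of metrics of negative curvature. Fact \ref{fact:neg} completes the contraction.
\qed

We finish by checking that $\cW(\Sigma)$ allows large positive curvature. Start with a hyperbolic metric $g$, a point $o$ and a number $M>0$, and let $s$ be the distance to $o$. For small $\delta$, take a smooth non-increasing function $k(s)\ge0$, equal to $M$ near $o$ and supported in $s\le\delta$. Let $\bar k$ be its mean over $\Sigma$, and let $\varphi$ be the solution of $-\Delta\varphi=k-\bar k$ with mean zero. The usual estimates for the Green function give $\|\varphi\|_{C^1}=O(M\delta)$.

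Set $\alpha=a(s)\,ds$, where $a(s)=-\chi(s)\int_0^sk$ and $\chi$ is a fixed cutoff function, equal to $1$ near $o$ and supported within the injectivity radius. The eigenvalues of $\nabla\alpha$ are $a'$ and $a\coth s$, and both are at most $-k+O(M\delta)$. By \eqref{eq:conf}, $\alpha$ is a supersolution for $e^{2\varphi}g$ when $M\delta$ is small. The curvature of this metric at $o$ tends to $M-1$ as $\delta\to0$.

\end{document}
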